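\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tG}{\widetilde G}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bR}{\mathbf R}
\newcommand{\ep}{\varepsilon}

\title[Ultraproducts of finite simple groups as Hilbert manifolds]{Non-discrete metric ultraproducts of finite simple groups are aspherical Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thom and Wilson proved that the non-discrete metric ultraproducts of finite simple groups are path-connected, and that those of alternating or linear type are geodesic. We determine all these spaces up to homeomorphism. Each has universal cover homeomorphic to the Hilbert space of density $2^{\aleph_0}$. Its fundamental group is an explicit ultraproduct of finite cyclic groups and is a complete topological invariant. We also decide exactly which of the spaces are geodesic. For the projective rank metric, the unitary ultraproducts are geodesic precisely when $q=2$, and the symplectic and orthogonal ones precisely when $q\le3$.
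\end{abstract}

\maketitle

\section{Introduction}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Limits in $i$, and the words ``almost all $i$'', refer to $\omega$. Let $(S_i)$ be a sequence of finite simple groups taken from one row of the following table, with parameters $n=n_i\to\infty$ and arbitrary prime powers $q=q_i$.
\[
\begin{array}{l|l|l|l}
\text{type}&S_i&\text{full group }I_i&\text{scalars }Z_i\le I_i\\ \hline
\text{alternating}&A_n&\mathrm{Sym}(n)&1\\
\text{linear}&\mathrm{PSL}_n(q)&\mathrm{GL}_n(q)&C_{q-1}\\
\text{unitary}&\mathrm{PSU}_n(q)&\mathrm{GU}_n(q)&C_{q+1}\\
\text{symplectic}&\mathrm{PSp}_n(q)&\mathrm{Sp}_n(q)&C_{\gcd(2,q-1)}\\
\text{orthogonal}&\mathrm{P}\Omega^{\epsilon}_n(q)&\mathrm O^{\epsilon}_n(q)&C_{\gcd(2,q-1)}
\end{array}
\]
As usual, odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic groups.

Give $S_i$ the normalized Hamming metric in the alternating case, and otherwise the projective rank metric $\min_{\lambda\ne0}\rk(x-\lambda y)/n_i$. Let $(G,d)$ be the metric ultraproduct. By \cite[Theorem 1.1 and Remark 1.2]{TW}, every non-discrete simple metric ultraproduct of finite simple groups is, as a topological group, one of these groups $G$.

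Give $I_i$ the normalized Hamming metric or the rank metric $\rk(x-y)/n_i$, and let $(\tG,\rho)$ be the metric ultraproduct of the $I_i$. Like all metric ultraproducts, $G$ and $\tG$ are complete. The algebraic ultraproduct
\[
Z=\prod\nolimits_{i\to\omega}Z_i
\]
is a central subgroup of $\tG$. It is discrete, since distinct scalars are at distance $1$.

\subsection*{Previous results}
The main theorem of Thom and Wilson \cite{TW}, announced in \cite{TW0}, says that $(G,d)$ is geodesic in the alternating and linear cases. In the other cases it writes $G$ as a product of five geodesic or star-shaped subsets, so that $G$ is path-connected.

Karlhofer \cite{Ka} later proved that the asymptotic cones of the finitary symmetric group are contractible. He also obtained contractibility results for ultraproducts of certain matrix groups, among them the real groups $\mathrm{SO}(n)$. Schneider \cite{Sch} proved that unit groups of non-discrete irreducible continuous rings are length spaces for the rank metric. In a related separable setting, Kittrell and Tsankov \cite{KT} showed that full groups of countable measure-preserving equivalence relations are homeomorphic to $\ell^2$. For the ultraproducts of finite simple classical groups, I know of no result on geodesics or on homotopy groups beyond \cite{TW}.

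\subsection*{New results}
Put $\cc=2^{\aleph_0}$, and let $\ell^2(\cc)$ be the Hilbert space of density $\cc$.

\begin{mainthm}\label{A}
In every case, $\tG$ is homeomorphic to $\ell^2(\cc)$, and $G\cong\tG/Z$ as topological groups. Hence $G$ is a connected manifold modelled on $\ell^2(\cc)$, with
\[
\pi_1(G)\cong Z,\qquad \pi_k(G)=0\quad(k\ge2).
\]
Two such groups $G,G'$, of any types and for any ultrafilters on $\mathbb N$, are homeomorphic if and only if $Z\cong Z'$.
\end{mainthm}

Thus $G$ is homeomorphic to $\ell^2(\cc)$ precisely when almost all $S_i$ are alternating, or linear with $q_i=2$, or symplectic or orthogonal with $q_i$ even. In all other cases it is not simply connected. For fixed $q$, the ultraproduct of the groups $\mathrm{PSL}_{n_i}(q)$ is an infinite-dimensional lens space with fundamental group $C_{q-1}$, so its topology alone determines $q$; see Corollary \ref{examples}.

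\begin{mainthm}\label{B}
In every case $(\tG,\rho)$ is geodesic. The length metric of $(G,d)$ is the quotient metric $d^*(xZ,yZ)=\min_{\zeta\in Z}\rho(x,\zeta y)$. It is geodesic and satisfies $d\le d^*\le2d$, with $d^*=d$ on pairs at $d$-distance less than $1/2$. The space $(G,d)$ is geodesic if and only if the type is
\begin{enumerate}
\item alternating or linear, or
\item unitary, with $q_i=2$ for almost all $i$, or
\item symplectic or orthogonal, with $q_i\le3$ for almost all $i$.
\end{enumerate}
In all other cases some $g\in G$ has $d(1,g)=1/2$ and $d^*(1,g)=1$.
\end{mainthm}

The geodesic property in case (1) is due to Thom and Wilson. Contractibility in the alternating case is elementary and is closely related to \cite{Ka,Ke}. The main difficulty in Theorem \ref{A} is to show that $\tG$ is an absolute retract. For metrizable groups this does not follow from contractibility and local contractibility \cite{Ca}. We deduce it from the existence of barycentres with an estimate that is independent of the number of points.

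Let $\Delta$ be the set of finitely supported probability measures on $\tG$. We view it as the full simplicial complex with vertex set $\tG$, with its CW topology.

\begin{mainthm}\label{C}
There is a continuous map $b\colon\Delta\to\tG$ such that
\[
\rho(b(\mu),y)\le26\sum_x\mu(x)\rho(x,y)\qquad\text{for all }\mu\in\Delta,\ y\in\tG .
\]
\end{mainthm}

The method is to replace group elements by their graphs and to work with linear relations. In Section 2, a random flag is used to deform a compact subset of $\tG$ towards a given relation. In Section 3, we attach to each measure a family of ``majority relations''. The group elements that nearly contain these relations form a weakly contractible set, and $b$ is a continuous selection from these sets. Section 4 identifies $\tG$ with Hilbert space, and Section 5 passes to $G$.

\section{Deforming towards a relation}

\subsection{Relations}
Let $I$ be one of the full groups in the table, and write $\rho$ for its metric too. In the \emph{permutation case}, $I$ acts on a set $V$ of size $n$. In the \emph{matrix cases}, it acts on a vector space $V$ of dimension $n$ over a finite field $F$. In the last three rows, the \emph{form cases}, $V$ has a non-degenerate hermitian, alternating or symmetric form $\beta$, linear in the first variable. In the orthogonal case $\beta$ is the polar form of the defining quadratic form $Q$.

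We use Witt's theorem \cite[\S2.1]{KL}: a linear bijection between subspaces of $V$ that preserves the forms extends to an element of $I$. The corresponding statements in the linear and permutation cases are trivial.

Put $W=V\times V$. In the form cases, equip $W$ with $\beta_W=\beta\oplus(-\beta)$, and in the orthogonal case also with $Q\oplus(-Q)$. A \emph{relation} is a subspace $X\subseteq W$, and $|X|$ denotes its dimension. In the permutation case a relation is a subset of $W$, $|X|$ is its cardinality, and $X+Y$ means $X\cup Y$. The \emph{admissible} relations are:
\begin{itemize}
\item in the permutation case, the graphs of partial injections;
\item in the linear case, all relations;
\item in the form cases, the relations on which the forms vanish identically.
\end{itemize}
For $g\in I$, the graph $\Gamma_g=\{(v,gv):v\in V\}$ is admissible and $|\Gamma_g|=n$. In the form cases $\Gamma_g^\perp=\Gamma_g$.

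Define
\[
e(X,Y)=|X|-|X\cap Y|=|X+Y|-|Y|,\qquad D(X,Y)=\max\{e(X,Y),e(Y,X)\}.
\]
The function $e$ is increasing in $X$, decreasing in $Y$, and satisfies $e(X,Y)\le e(X,U)+e(U,Y)$. It does not increase when both arguments are intersected with a fixed relation, or when a fixed relation is added to both. Moreover
\[
e(\Gamma_g,\Gamma_h)=D(\Gamma_g,\Gamma_h)=n\rho(g,h).
\]

\subsection{The finite deformation}
The operation $c_k$ below is a version of the Schur complement; in the form cases it is the usual reduction by an isotropic subspace. It need not take graphs to graphs. We show that, for a random flag and a limited time, it nearly does so.

\begin{lem}\label{finite}
Suppose we are in a matrix case. Put $j=\lceil\sqrt n\,\rceil$, and assume that $n$ is so large that $8n^2<2^j$. Let $R$ be an admissible relation, let $z\in I$, and put $N=D(R,\Gamma_z)$. Let $\mathcal F\subseteq I$ have at most $n$ elements, and put
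\[
\tau(g)=\max\{0,\ n\rho(g,z)-2N\}.
\]
Then there are elements $h_k(g)\in I$, for $g\in\mathcal F$ and integers $0\le k\le\tau(g)$, such that $h_0(g)=g$ and
\begin{enumerate}
\item[(a)] $n\rho(h_k(g),h_l(g'))\le n\rho(g,g')+|k-l|+6j$;
\item[(b)] $e(R',\Gamma_{h_k(g)})\le e(R',\Gamma_g)+3j$ for every relation $R'\subseteq R$;
\item[(c)] $n\rho(h_{\tau(g)}(g),z)\le4N+4j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R^+=R$ in the linear case and $R^+=R^\perp$ in the form cases. Then $R\subseteq R^+$ and $e(R^+,\Gamma_z)\le N$. In the form cases the inequality holds because $e(R^\perp,\Gamma_z^\perp)=e(\Gamma_z,R)$.

\smallskip
\emph{Step 1: deforming relations.}
Choose $a_1,\dots,a_n\in R$ independently and uniformly at random. In the linear case choose also $\varphi_1,\dots,\varphi_n\in(W/R^+)^*$ uniformly, independently of each other and of the $a_r$. In the form cases put $\varphi_r=\beta_W(\cdot,a_r)$. In all cases the pairs $(a_r,\varphi_r)$ are mutually independent, $a_r$ is uniform in $R$, and $\varphi_r$ is uniform in $(W/R^+)^*$. We regard $\varphi_r$ as a functional on $W$. For $0\le k\le n$ and a relation $X$, put
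\[
A_k=\langle a_1,\dots,a_k\rangle,\qquad B_k=\bigcap_{r\le k}\ker\varphi_r,\qquad c_k(X)=(X\cap B_k)+A_k .
\]
Note that $A_k\subseteq R\subseteq R^+\subseteq B_l$ for all $k,l$, and that $c_0(X)=X$. If $X$ is admissible then so is $c_k(X)$, since $B_k=A_k^\perp$ in the form cases.

For $k\le l$, the space $(X\cap B_l)+A_k$ has codimension at most $l-k$ in both $c_k(X)$ and $c_l(X)$. Since $c_k$ does not increase $D$, it follows that
\begin{equation}\label{lip}
D(c_k(X),c_l(X'))\le D(X,X')+|k-l|.
\end{equation}
Also $(X\cap R)+A_k\subseteq c_k(X)\cap R$. Hence, for $R'\subseteq R$,
\begin{equation}\label{mono}
e(R',c_k(X))\le e(R',X),\qquad e(R,c_k(X))\le e(R,X)-e(A_k,X).
\end{equation}

\smallskip
\emph{Step 2: choosing the flags.}
Fix $g\in\mathcal F$, an integer $1\le k\le\tau(g)$, and $P\in\{V\times0,\ 0\times V\}$. Put $X=\Gamma_g$, and let $p\colon W\to X$ be the projection along $P$. It maps $\Gamma_z$ isomorphically onto $X$, so $e(X,pR)\le e(\Gamma_z,R)\le N$. The linear map
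\[
T\colon R\to W/R^+,\qquad Ta=pa+R^+,
\]
has rank $e(pR,R^+)$. Therefore
\[
n\rho(g,z)=e(X,\Gamma_z)\le e(X,pR)+e(pR,R^+)+e(R^+,\Gamma_z)\le\rk T+2N,
\]
and so $\rk T\ge k$.

Consider the $k\times k$ matrix $M=(\varphi_r(pa_s))_{r,s\le k}$. Let $u\in F^k$ have a non-zero coordinate $u_t$, and put $a(u)=\sum_su_sa_s$. The vector $a(u)$ is uniform in $R$ and independent of the family of pairs $(a_r,\varphi_r)$ with $r\ne t$. If $Mu=0$, then the $k-1$ functionals $\varphi_r$ with $r\le k$, $r\ne t$ all vanish on $Ta(u)$. Distinguishing whether or not $Ta(u)=0$, we get
\[
\Pr(Mu=0)\le(\#F)^{-\rk T}+(\#F)^{1-k}\le2(\#F)^{1-k}.
\]
The expected number of non-zero vectors in $\ker M$ is thus at most $2\,\#F$. By Markov's inequality,
\[
\Pr(\dim\ker M>j)\le2(\#F)^{1-j}\le2^{2-j}.
\]
There are at most $2n^2$ triples $(g,k,P)$, and $8n^2<2^j$. So we can fix the $a_r$ and $\varphi_r$ in such a way that $\dim\ker M\le j$ for every triple.

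\smallskip
\emph{Step 3: returning to the group.}
Keep this notation and put $Y=c_k(X)$. Since $\rk M\ge k-j$, the restrictions of $\varphi_1,\dots,\varphi_k$ to $X$ span a space of dimension at least $k-j$. Thus
\[
n-k\le|X\cap B_k|\le n-k+j.
\]
If $a(u)\in X$, then $pa(u)=a(u)\in R^+$ and hence $Mu=0$. Thus
\begin{equation}\label{progress}
k-j\le e(A_k,X)\le k .
\end{equation}
As $A_k\subseteq B_k$, we have $|Y|=|X\cap B_k|+e(A_k,X)\ge n-j$.

Suppose that $y=x+a(u)\in P$, with $x\in X\cap B_k$. Applying $p$ gives $pa(u)=-x\in B_k$. So $Mu=0$ and $y=a(u)-pa(u)$. This shows that $|Y\cap P|\le j$, for both choices of $P$.

Let $Y_0$ be a complement in $Y$ to the sum of these two intersections. It is admissible and meets $V\times0$ and $0\times V$ trivially. So it is the graph of a form-preserving linear bijection between subspaces of $V$. By Witt's theorem $Y_0\subseteq\Gamma_h$ for some $h\in I$, and we put $h_k(g)=h$. Since $|Y_0|\ge|Y|-2j\ge n-3j$,
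\begin{equation}\label{round}
D(c_k(\Gamma_g),\Gamma_{h_k(g)})\le3j .
\end{equation}
This holds also for $k=0$, with $h_0(g)=g$.

Now (a) follows from \eqref{lip} and \eqref{round}, and (b) from \eqref{mono} and \eqref{round}. Assertion (c) is trivial if $\tau(g)=0$. Otherwise take $k=\tau(g)=n\rho(g,z)-2N$. By \eqref{mono} and \eqref{progress},
\[
e(R,Y)\le N+n\rho(g,z)-k+j=3N+j .
\]
Hence $n\rho(z,h)\le e(\Gamma_z,R)+e(R,Y)+e(Y,\Gamma_h)\le4N+4j$.
\end{proof}

\subsection{Passing to the ultraproduct}
Let $\bR=(R_i)$ be a sequence of admissible relations for the groups $I_i$. For $g\in\tG$ represented by $(g_i)$, put
\[
e(\bR,g)=\lim_i\frac{e(R_i,\Gamma_{g_i})}{n_i},\qquad D(\bR,g)=\lim_i\frac{D(R_i,\Gamma_{g_i})}{n_i}.
\]
These numbers lie in $[0,1]$, do not depend on the representative, and are $1$-Lipschitz in $g$. We write $\bR'\subseteq\bR$ if $R_i'\subseteq R_i$ for all $i$. Closed balls are denoted by $\Ball(z,r)$.

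\begin{prop}\label{push}
Let $\bR$ be a sequence of admissible relations, let $z\in\tG$, and put $\nu=D(\bR,z)$. For every compact $K\subseteq\tG$ there is a continuous map $H\colon K\times[0,1]\to\tG$ such that
\[
H(g,0)=g,\qquad H(g,1)\in\Ball(z,4\nu),\qquad e(\bR',H(g,t))\le e(\bR',g)
\]
for all $g\in K$, $t\in[0,1]$ and $\bR'\subseteq\bR$.
\end{prop}

\begin{proof}
\emph{Matrix cases.} Enumerate a countable dense subset $K_0$ of $K$, and fix representatives of $z$ and of the elements of $K_0$. For almost all $i$, apply Lemma \ref{finite} to $R_i$, $z_i$ and the $i$-th coordinates of the first $n_i$ elements of $K_0$ (all of them, if there are fewer). For $g\in K_0$, let $H(g,t)$ be represented by
\[
h_{k_i}(g_i),\qquad k_i=\min\{\lfloor tn_i\rfloor,\tau(g_i)\}.
\]
This is defined for almost all $i$. Put $\theta(g,t)=\min\{t,\max\{0,\rho(g,z)-2\nu\}\}$, so that $k_i/n_i\to\theta(g,t)$. Since $\lceil\sqrt{n_i}\,\rceil/n_i\to0$, part (a) of the lemma gives
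\begin{equation}\label{Hlip}
\rho(H(g,t),H(g',t'))\le\rho(g,g')+|\theta(g,t)-\theta(g',t')|.
\end{equation}
So $H$ is Lipschitz, and by completeness it extends to $K\times[0,1]$. The required properties hold on $K_0$ by (b) and (c), and on $K$ by continuity.

\emph{Permutation case.} We use induced permutations, in the spirit of \cite{Ke,Ka}. For $x\in\mathrm{Sym}(n)$, let $r_k(x)$ fix $1,\dots,k$ and act on $\{k+1,\dots,n\}$ as the first return map of $x$. Then $r_0(x)=x$ and $r_n(x)=1$. The permutations $r_k(x)$ and $r_{k+1}(x)$ differ in at most two points, and $r_k(x)$ fixes every fixed point of $x$.

The map $r_k$ is $1$-Lipschitz. Indeed, let $v>k$ have return time $l$ under $x$. If $r_k(x)v\ne r_k(x')v$, then $x$ and $x'$ differ somewhere on $\{v,xv,\dots,x^{l-1}v\}$, and these sets are disjoint for distinct $v>k$.

Extend $R_i$ to the graph of a permutation $y_i$. Then $n_i\rho(z_i,y_i)\le e(\Gamma_{z_i},R_i)$. Let $H(g,t)$ be represented by $y_i\,r_{\lfloor tn_i\rfloor}(y_i^{-1}g_i)$. This is a Lipschitz homotopy from the inclusion to a constant map with value in $\Ball(z,\nu)$. The representing permutation agrees with $y_i$ wherever $g_i$ does. So its graph contains $\Gamma_{g_i}\cap R_i$, which gives the last property.
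\end{proof}

A space is \emph{weakly contractible} if it is non-empty and every map from a sphere into it is null-homotopic.

\begin{cor}\label{balls}
Closed balls in $\tG$ are weakly contractible, and $(\tG,\rho)$ is geodesic.
\end{cor}

\begin{proof}
Take $R_i=\Gamma_{z_i}$. Then $\nu=0$ and $e(\bR,g)=\rho(z,g)$. So $H$ contracts $K$ to $z$ inside any ball about $z$ that contains $K$.

In the matrix cases take $K=\{g\}$. By \eqref{Hlip}, the restriction of $H(g,\cdot)$ to $[0,\rho(g,z)]$ is a $1$-Lipschitz path from $g$ to $z$, and hence a geodesic. In the permutation case $\tG=G$, which is geodesic by \cite{TW}.
\end{proof}

\section{Barycentres}

\subsection{Majority relations}
Return to a single finite group $I$. For a probability measure $\mu$ on $I$, a real number $s>0$ and a relation $R$, put
\[
\psi_{\mu,s}(R)=\sum_g\mu(g)\,|R\cap\Gamma_g|-s|R| .
\]
Since $(R+R')\cap\Gamma_g\supseteq(R\cap\Gamma_g)+(R'\cap\Gamma_g)$, the function $\psi=\psi_{\mu,s}$ is supermodular:
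\begin{equation}\label{super}
\psi(R+R')+\psi(R\cap R')\ge\psi(R)+\psi(R').
\end{equation}
So the relations that maximize $\psi$ are closed under intersection. Let $R_s(\mu)$ be the smallest of them.

In the permutation case $R_s(\mu)$ consists of the pairs $(v,w)$ with $\mu\{g:gv=w\}>s$. In the matrix cases the $R_s(\mu)$ form the Harder--Narasimhan filtration of the weighted family of subspaces $\Gamma_g$; compare \cite{FW}. Part (a) below is the standard comparison argument for supermodular functions. We write $\|\cdot\|$ for the $\ell^1$-norm.

\begin{lem}\label{HN}
\leavevmode
\begin{enumerate}
\item[(a)] If $s'\ge s+\|\mu-\mu'\|$, then $R_{s'}(\mu')\subseteq R_s(\mu)$.
\item[(b)] If $s\ge1/2$, then $R_s(\mu)$ is admissible.
\item[(c)] If $0<s<1$, $z\in I$ and $\ep=\sum_g\mu(g)\rho(g,z)$, then
\[
e(R_s(\mu),\Gamma_z)\le\frac{n\ep}s,\qquad e(\Gamma_z,R_s(\mu))\le\frac{n\ep}{1-s}.
\]
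\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $R=R_s(\mu)$, $R'=R_{s'}(\mu')$ and $U=R\cap R'$. For each $g$,
\[
0\le|R'\cap\Gamma_g|-|U\cap\Gamma_g|\le|R'|-|U|.
\]
This and the hypothesis on $s'$ give the first inequality in
\[
\psi_{\mu',s'}(R')-\psi_{\mu',s'}(U)\le\psi_{\mu,s}(R')-\psi_{\mu,s}(U)\le\psi_{\mu,s}(R+R')-\psi_{\mu,s}(R)\le0 .
\]
The second is \eqref{super}. So $U$ maximizes $\psi_{\mu',s'}$, and $U=R'$ by minimality.

(b) By (a) it suffices to treat $R=R_{1/2}(\mu)$. The linear case is trivial. The permutation case holds because two disjoint events cannot both have probability greater than $1/2$. In the form cases,
\[
|R^\perp\cap\Gamma_g|=2n-|R+\Gamma_g|=n-|R|+|R\cap\Gamma_g|,\qquad|R^\perp|=2n-|R|.
\]
Hence $\psi_{\mu,1/2}(R^\perp)=\psi_{\mu,1/2}(R)$, and $R\subseteq R^\perp$ by minimality. Also $R$ is the sum of the spaces $R\cap\Gamma_g$, since replacing $R$ by that sum does not decrease $\psi_{\mu,1/2}$. In the orthogonal case $R$ is therefore spanned by mutually orthogonal singular vectors, so the quadratic form vanishes on it too.

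(c) Put $R=R_s(\mu)$ and $\psi=\psi_{\mu,s}$. By \eqref{super} and the maximality of $\psi(R)$, both $\psi(R+\Gamma_z)$ and $\psi(R\cap\Gamma_z)$ are at least $\psi(\Gamma_z)=(1-s)n-n\ep$. On the other hand,
\[
\psi(R+\Gamma_z)\le n-s\bigl(n+e(R,\Gamma_z)\bigr),\qquad
\psi(R\cap\Gamma_z)\le(1-s)\bigl(n-e(\Gamma_z,R)\bigr).
\]
The two estimates follow.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We use the following known selection principle.

\begin{lem}\label{select}
Let $X$ be a CW complex, $Y$ a metric space, and $E\subseteq X\times Y$ an open set. If each fibre $E_x=\{y:(x,y)\in E\}$ is weakly contractible, then there is a continuous map $b\colon X\to Y$ with $b(x)\in E_x$ for all $x$.
\end{lem}

\begin{proof}
The projection $E\to X$ is a Serre microfibration: homotopies of discs lift for a short time, by keeping the second coordinate constant. By \cite[Lemma 2.2]{We}, a Serre microfibration with weakly contractible fibres is a Serre fibration. As the fibres are weakly contractible, a section can be constructed cell by cell.
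\end{proof}

Fix a representative $(x_i)$ of each $x\in\tG$. For $\mu\in\Delta$, let $\mu_i$ be the image of $\mu$ under $x\mapsto x_i$. Then $\|\mu_i-\mu_i'\|\le\|\mu-\mu'\|$. Put $\bR_s(\mu)=(R_s(\mu_i))_i$, and define
\[
f(\mu,g)=4\int_{1/2}^{3/4}e(\bR_s(\mu),g)\,ds\qquad(\mu\in\Delta,\ g\in\tG).
\]
The integrand takes values in $[0,1]$, and by Lemma \ref{HN}(a) it is non-increasing in $s$. The same lemma gives $e(\bR_{s+\eta}(\mu'),g)\le e(\bR_s(\mu),g)$ for $\eta=\|\mu-\mu'\|$. Integrating, and using symmetry, we obtain
\[
|f(\mu,g)-f(\mu',g')|\le4\|\mu-\mu'\|+\rho(g,g').
\]
The CW topology on $\Delta$ is finer than the $\ell^1$-topology, so $f$ is continuous.

Put
\[
\ep_\mu(y)=\sum_x\mu(x)\rho(x,y),\qquad v(\mu)=\sum_{x,x'}\mu(x)\mu(x')\rho(x,x').
\]
The function $v$ is continuous, vanishes only at the point masses $\delta_x$, and satisfies $v(\mu)\le2\ep_\mu(y)$ for all $y$. Lemma \ref{HN}(c) and the triangle inequality for $e$ give
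\begin{equation}\label{compare}
\rho(g,y)-4\ep_\mu(y)\le f(\mu,g)\le\rho(g,y)+2\ep_\mu(y)\qquad(g,y\in\tG).
\end{equation}

Let $\Delta^\circ$ be $\Delta$ with its vertices removed. This is a CW complex: cut each simplex along the hyperplanes $\mu(x)=1-2^{-k}$, for $k\ge2$ and $x$ a vertex. The set
\[
E=\{(\mu,g)\in\Delta^\circ\times\tG:\ f(\mu,g)<11v(\mu)\}
\]
is open. We claim that each fibre $E_\mu$ is weakly contractible.

Since $v(\mu)$ is the $\mu$-average of $\ep_\mu$, some $z$ has $\ep_\mu(z)\le v(\mu)$. By \eqref{compare},
\[
\Ball(z,8v(\mu))\subseteq E_\mu .
\]
By Lemma \ref{HN}, the sequence $\bR=\bR_{1/2}(\mu)$ consists of admissible relations, satisfies $D(\bR,z)\le2v(\mu)$, and contains $\bR_s(\mu)$ for all $s\ge1/2$. Given a map from a sphere to $E_\mu$, apply Proposition \ref{push} to its image. The resulting homotopy satisfies $f(\mu,H(g,t))\le f(\mu,g)$, so it stays in $E_\mu$. It ends in $\Ball(z,8v(\mu))$, where the sphere can be contracted by Corollary \ref{balls}. This proves the claim.

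Lemma \ref{select} gives a continuous map $b\colon\Delta^\circ\to\tG$ with $b(\mu)\in E_\mu$. By \eqref{compare},
\[
\rho(b(\mu),y)\le11v(\mu)+4\ep_\mu(y)\le26\,\ep_\mu(y)\qquad(y\in\tG).
\]
Finally put $b(\delta_x)=x$. The estimate with $y=x$ shows that $b$ is continuous at $\delta_x$. \qed

\begin{cor}\label{AR}
Let $A$ be a non-empty closed subset of a metric space $X$. Every continuous map $u\colon A\to\tG$ has a continuous extension $\bar u\colon X\to\tG$ such that
\[
u(A)\subseteq\Ball(y,r)\quad\Longrightarrow\quad\bar u(X)\subseteq\Ball(y,26r).
\]
In particular, $\tG$ is an absolute retract for metrizable spaces.
\end{cor}

\begin{proof}
We use Dugundji's formula \cite{Du}, with $b$ in place of convex combinations. Take a locally finite partition of unity $(\chi_\lambda)$ on $X\setminus A$, with $\chi_\lambda$ supported in the ball of radius $\frac12\dist(x_\lambda,A)$ about some $x_\lambda\notin A$. Choose $a_\lambda\in A$ with $\dist(x_\lambda,a_\lambda)\le2\dist(x_\lambda,A)$. If $\chi_\lambda(x)>0$ and $a\in A$, then $\dist(a,a_\lambda)\le6\dist(a,x)$. For $x\notin A$ put
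\[
\bar u(x)=b\Bigl(\sum_\lambda\chi_\lambda(x)\,\delta_{u(a_\lambda)}\Bigr).
\]
Locally on $X\setminus A$, the measure varies continuously in a finite simplex, so $\bar u$ is continuous there. For $a\in A$, Theorem \ref{C} gives
\[
\rho(\bar u(x),u(a))\le26\sup\{\rho(u(a'),u(a)):a'\in A,\ \dist(a,a')\le6\dist(a,x)\},
\]
so $\bar u$ is continuous at $a$. The assertion about balls is immediate from Theorem \ref{C}.
\end{proof}

\section{The group $\tG$ is homeomorphic to Hilbert space}

Let $\mathcal U$ be an open cover of a space $X$. Two maps into $X$ are \emph{$\mathcal U$-close} if their values at each point lie in a common member of $\mathcal U$. An indexed family of subsets of $X$ is \emph{discrete} if each point has a neighbourhood that meets at most one of them. We use the following form of Toru\'nczyk's theorem \cite{To1,To2}; for this formulation see \cite{BZ} or \cite[\S2]{Ko}.

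\begin{thm}[Toru\'nczyk]\label{tor}
Let $X$ be a completely metrizable absolute retract of infinite density $\kappa$. Then $X$ is homeomorphic to $\ell^2(\kappa)$ provided that, for every open cover $\mathcal U$:
\begin{enumerate}
\item for each $m$, any family of $\kappa$ continuous maps $[0,1]^m\to X$ can be replaced by $\mathcal U$-close continuous maps whose images form a discrete family;
\item there is a sequence of continuous maps $X\to X$, each $\mathcal U$-close to the identity, whose images form a locally finite family.
\end{enumerate}
\end{thm}

We verify both conditions at once. The idea is to clear a small part of the underlying set or space, and then to write a label on that part.

Let $V_i$ be the set or space on which $I_i$ acts. For almost all $i$ we can decompose $V_i$ into $\lfloor n_i/4\rfloor$ \emph{blocks}, numbered $0,1,2,\dots$, and a remainder. In the permutation case this is a partition whose blocks are pairs. In the linear case it is a direct sum whose blocks are planes. In the form cases it is an orthogonal sum whose blocks are hyperbolic planes; this is possible because the Witt index is at least $n_i/2-1$.

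For $0<t\le1/4$, let $V_i(t)$ be the sum of the remainder and all blocks except the first $\lfloor tn_i\rfloor$. Let $I_i(t)$ be the full group of $V_i(t)$, embedded in $I_i$ by acting trivially on the omitted blocks. Let $\tG(t)\le\tG$ be the image of $\prod_iI_i(t)$. These groups increase as $t$ decreases.

Up to scaling the metric by $1-2t$, the group $\tG(t)$ is an ultraproduct of the same kind as $\tG$. So Theorem \ref{C} and Corollary \ref{AR} apply to it. Moreover,
\begin{equation}\label{dense}
\text{every element of $\tG$ is within distance $4t$ of an element of $\tG(t)$.}
\end{equation}
Indeed, for $g\in I_i$ we have $|V_i(t)\cap g^{-1}V_i(t)|\ge n_i-4tn_i$. By Witt's theorem for $V_i(t)$, the restriction of $g$ to this intersection extends to an element of $I_i(t)$.

\begin{lem}\label{clear}
There are a constant $C>0$ and a continuous map $p\colon\tG\times(0,1/8]\to\tG$ with $p(g,t)\in\tG(t)$ and $\rho(p(g,t),g)\le Ct$.
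\end{lem}

\begin{proof}
Put $t_k=2^{-k}$ for $k\ge2$. By \eqref{dense}, the open balls of radius $5t_k$ with centres in $\tG(t_k)$ cover $\tG$. A locally finite partition of unity subordinate to this cover assigns to each $g$ a finitely supported probability measure on $\tG(t_k)$, supported within distance $5t_k$ of $g$. Taking its barycentre in $\tG(t_k)$ gives a continuous map $p_k\colon\tG\to\tG(t_k)$. Apply Theorem \ref{C} with a point $y\in\tG(t_k)$ within distance $4t_k$ of $g$. This gives $\rho(p_k(g),g)\le C_1t_k$, where $C_1=26\cdot9+4$.

The element $p_k(g)^{-1}p_{k+1}(g)$ lies in $\tG(t_{k+1})\cap\Ball(1,2C_1t_k)$. Apply Corollary \ref{AR} for $\tG(t_{k+1})$ to the closed subset $\tG\times\{0,1\}$ of $\tG\times[0,1]$. We obtain a homotopy from the constant map $1$ to $g\mapsto p_k(g)^{-1}p_{k+1}(g)$, with values in $\tG(t_{k+1})\cap\Ball(1,52C_1t_k)$. Multiplying on the left by $p_k(g)$ gives a homotopy from $p_k$ to $p_{k+1}$ in $\tG(t_{k+1})$ that stays within distance $53C_1t_k$ of $g$.

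Run this homotopy as $t$ decreases from $t_{k+1}$ to $t_{k+2}$. For such $t$ we have $\tG(t_{k+1})\subseteq\tG(t)$ and $t_k\le4t$. The homotopies for $k\ge2$ fit together to give $p$, with $C=212C_1$.
\end{proof}

\begin{prop}\label{labels}
For every open cover $\mathcal U$ of $\tG$ there are continuous maps $f_\alpha\colon\tG\to\tG$, for $\alpha\in(0,1)$, that are $\mathcal U$-close to the identity and whose images form a discrete family.
\end{prop}

\begin{proof}
For each block, with number $l$, choose $\sigma_{i,l}\in I_i$ that preserves this block, acts non-trivially on it, and acts trivially on the other blocks and the remainder. Let $w_\alpha(t)\in\tG$ be represented by the product of those $\sigma_{i,l}$, $l<\lfloor tn_i\rfloor$, for which the binary digit of $l$ in position $\lfloor\alpha\log_2n_i\rfloor$ is $1$. Then $w_\alpha$ is $2$-Lipschitz and $\rho(w_\alpha(t),1)\le2t$.

Let $\alpha<\alpha'$. For almost all $i$ the two digit positions are distinct. The pair of digits is then a periodic function of $l$, with period at most $2n_i^{\alpha'}=o(n_i)$, and the digits differ on exactly half of each period. Now let $x\in\tG(t)$ and $x'\in\tG(t')$. The elements $w_\alpha(t)x$ and $w_{\alpha'}(t')x'$ have representatives that preserve each of the first $\lfloor\min\{t,t'\}n_i\rfloor$ blocks and differ on asymptotically half of them. Each such block contributes at least $1$ to the unnormalized distance. Hence
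\begin{equation}\label{sep}
\rho\bigl(w_\alpha(t)x,\ w_{\alpha'}(t')x'\bigr)\ge\tfrac12\min\{t,t'\}.
\end{equation}

Put
\[
\eta(g)=\tfrac12\sup\{r\in(0,1]:\Ball(g,r)\text{ lies in a member of }\mathcal U\}.
\]
This function is positive, at most $1/2$, and $1$-Lipschitz. Define
\[
t(g)=\frac{\eta(g)}{C+4},\qquad f_\alpha(g)=w_\alpha(t(g))\,p(g,t(g)).
\]
Then $f_\alpha$ is continuous and $\rho(f_\alpha(g),g)\le(C+2)t(g)\le\eta(g)$. So $f_\alpha$ is $\mathcal U$-close to the identity, and $\eta(f_\alpha(g))\le2\eta(g)$. If $y\in f_\alpha(\tG)$ and $y'\in f_{\alpha'}(\tG)$ with $\alpha\ne\alpha'$, then \eqref{sep} gives
\[
\rho(y,y')\ge\frac{\min\{\eta(y),\eta(y')\}}{4(C+4)}.
\]
Since $\eta$ is continuous and positive, each point has a neighbourhood that meets at most one of the images.
\end{proof}

\begin{cor}\label{hilbert}
The space $\tG$ is homeomorphic to $\ell^2(\cc)$.
\end{cor}

\begin{proof}
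It is complete, and it is an absolute retract by Corollary \ref{AR}. It has at most $\cc$ points, and by Proposition \ref{labels} it contains a discrete family of $\cc$ non-empty sets. So its density is $\cc$. For condition (1) of Theorem \ref{tor}, index the given maps by $(0,1)$ and compose the map of index $\alpha$ with $f_\alpha$. For condition (2), take countably many of the $f_\alpha$.
\end{proof}

\section{The simple groups}

Let $L_i\le I_i$ be the subgroup $A_n$, $\mathrm{SL}_n$, $\mathrm{SU}_n$, $\mathrm{Sp}_n$ or $\Omega_n^\epsilon$, so that $S_i=L_i/(L_i\cap Z_i)$. For almost all $i$, every element of $I_i$ is within distance $2/n_i$ of $L_i$. In the permutation case, multiply by a transposition if necessary. In the linear and unitary cases, correct the determinant by a diagonal matrix with at most one entry different from $1$, using an orthonormal basis in the unitary case. In the orthogonal case $I_i/L_i$ is elementary abelian of order at most $4$ and is generated by images of reflections \cite[\S2.5]{KL}, so two reflections suffice.

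Thus every element of $\tG$ has a representative in $\prod_iL_i$. The maps $L_i\to S_i$ are $1$-Lipschitz, and so they induce a surjective homomorphism $\pi\colon\tG\to G$. For $x,y\in\tG$ put
\[
\bar\rho(x,y)=\lim_i\min_{\zeta\in Z_i}\rho(x_i,\zeta y_i)=\min_{\zeta\in Z}\rho(x,\zeta y).
\]
The projective rank metric minimizes over all non-zero scalars, whereas $\bar\rho$ uses only the scalars that are isometries. The next lemma compares the two.

\begin{lem}\label{twometrics}
For all $x,y\in\tG$,
\[
\min\{\bar\rho(x,y),\tfrac12\}\le d(\pi x,\pi y)\le\bar\rho(x,y)\le1 .
\]
In cases {\rm(1)--(3)} of Theorem \ref{B}, we always have $d(\pi x,\pi y)=\bar\rho(x,y)$. In all other cases some $x$ has $\bar\rho(x,1)=1$ and $d(\pi x,1)=1/2$.
\end{lem}

\begin{proof}
Equality is clear in the alternating and linear cases, and the upper bounds are clear in general. Consider a form case. Let $\lambda\mapsto\bar\lambda$ be the field involution in the unitary case and the identity otherwise. A scalar $\lambda$ lies in $Z_i$ exactly when $\lambda\bar\lambda=1$.

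If $u,v$ lie in the $\lambda$-eigenspace of the isometry $y_i^{-1}x_i$, then $\beta(u,v)=\lambda\bar\lambda\beta(u,v)$. For $\lambda\notin Z_i$ this eigenspace is therefore totally isotropic, and $\rk(x_i-\lambda y_i)\ge n_i/2$. This proves the lower bound.

All non-zero scalars lie in $Z_i$ exactly when $q_i^2-1=q_i+1$ in the unitary case, and exactly when $q_i-1\le2$ in the symplectic and orthogonal cases. These are cases (2) and (3), and equality follows for them.

In the remaining cases, for almost all $i$ there is a non-zero scalar $\lambda_i\notin Z_i$. Write $V_i$ as an orthogonal sum of hyperbolic planes, with hyperbolic bases $u_l,v_l$, and a space of dimension at most $2$. Let $x_i$ be the isometry that is the identity on the last summand and satisfies
\[
x_iu_l=\lambda_iu_l,\qquad x_iv_l=\bar\lambda_i^{-1}v_l .
\]
Neither $\lambda_i$ nor $\bar\lambda_i^{-1}$ lies in $Z_i$. So the element $x$ represented by $(x_i)$ has $\bar\rho(x,1)=1$. On the other hand, $\rk(x_i-\lambda_i)\le n_i/2+1$, and replacing $x_i$ by a nearest element of $L_i$ changes this rank by at most $2$. Hence $d(\pi x,1)\le1/2$, and the lower bound gives equality.
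\end{proof}

By the lemma, $\ker\pi=Z$, and $\bar\rho$ induces on $G$ the quotient metric $d^*$ of $\tG/Z$. The lemma also gives $d\le d^*\le2d$, with $d=d^*$ on pairs at $d$-distance less than $1/2$. In particular, $G\cong\tG/Z$ as topological groups.

\begin{proof}[Proof of Theorem \ref{B}]
The space $\tG$ is geodesic by Corollary \ref{balls}. Any two points of $G$ have lifts $x,y$ with $\rho(x,y)=d^*(\pi x,\pi y)$. The map $\pi$ is $1$-Lipschitz for $d^*$, so it sends a geodesic from $x$ to $y$ to a $d^*$-geodesic. Thus $(G,d^*)$ is geodesic.

The metrics $d$ and $d^*$ agree at small distances, so they assign the same length to every path. Hence $d^*$ is the length metric of $d$, and $(G,d)$ is geodesic if and only if $d=d^*$. The remaining assertions are contained in Lemma \ref{twometrics}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $Z$ is a discrete subgroup, $\pi\colon\tG\to G$ is a covering map. By Corollary \ref{hilbert}, $\tG$ is homeomorphic to $\ell^2(\cc)$, and in particular it is contractible. So $G$ is a connected $\ell^2(\cc)$-manifold with $\pi_1(G)\cong Z$ and trivial higher homotopy groups.

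Homeomorphic groups $G,G'$ therefore have $Z\cong Z'$. Conversely, suppose that $Z\cong Z'$. Metrizable Hilbert manifolds are absolute neighbourhood retracts, and so have the homotopy type of CW complexes. Thus $G$ and $G'$ are Eilenberg--Mac\,Lane spaces $K(Z,1)$, and they are homotopy equivalent. By the theorem of Henderson and Schori \cite{HS}, homotopy equivalent connected metrizable manifolds modelled on the same infinite-dimensional Hilbert space are homeomorphic.
\end{proof}

\begin{cor}\label{examples}
If $Z$ is cyclic of finite order $m$, then $G$ is homeomorphic to the quotient of the unit sphere of the complex Hilbert space of density $\cc$ by the $m$-th roots of unity. For each fixed $\omega$, the groups $G$ fall into exactly $\cc$ homeomorphism classes.
\end{cor}

\begin{proof}
The sphere is a contractible $\ell^2(\cc)$-manifold on which the roots of unity act freely. So the quotient is an $\ell^2(\cc)$-manifold and a $K(C_m,1)$, and \cite{HS} applies.

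There are only $\cc$ sequences $(S_i)$. Conversely, let $\mathcal P$ be any set of odd primes. By Dirichlet's theorem there are primes $q_i$ such that, for each odd prime $\ell\le i$, we have $q_i\equiv1\pmod\ell$ if $\ell\in\mathcal P$ and $q_i\equiv-1\pmod\ell$ otherwise. For $S_i=\mathrm{PSL}_{n_i}(q_i)$, the group $\pi_1(G)=\prod_{i\to\omega}C_{q_i-1}$ has an element of odd prime order $\ell$ exactly when $\ell\in\mathcal P$. So distinct sets $\mathcal P$ give non-homeomorphic groups.
\end{proof}

\end{document}
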